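\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{The exact constraint of partial quark-lepton universality\\ on neutrino CP violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the necessary and sufficient condition for given CKM and PMNS matrices to arise from partial quark-lepton universality. It replaces an earlier sum rule for the Dirac phase $\delta$, in which two free phases were implicitly fixed. The condition involves only the moduli of the mixing matrices, so it is exactly even in $\delta$ despite CP violation in the quark sector. With the neutrino mixing angles in their $2\sigma$ ranges, the usual pairing of up-type quarks with neutrinos requires $|\delta|<60^\circ$, and is disfavored beyond $2\sigma$. We also solve the other five pairings. The one that interchanges $\nu_2$ and $\nu_3$ requires $|\delta|>60^\circ$ and contains the best-fit point.
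\end{abstract}
\newpage

\section{Introduction}
Following the JUNO measurement of $\theta_{12}$~\cite{JUNO}, the least known parameters of neutrino oscillations are $\theta_{23}$ and the Dirac CP phase $\delta$. Global analyses prefer the normal hierarchy~\cite{Bari,NuFit,Valencia}, for which Ref.~\cite{Bari} gives the best-fit values and $2\sigma$ ranges
\begin{align}
s_{12}^2&=0.3047\ \ (0.2940-0.3160)\,, & s_{23}^2&=0.4908\ \ (0.4557-0.5594)\,,\nonumber\\
s_{13}^2&=0.02218\ \ (0.02106-0.02328)\,, & \delta/\pi&=1.186\ \ (0.920-1.647)\,.
\label{eq:data}
\end{align}
Here $s_{ij}=\sin\theta_{ij}$, and we write $c_{ij}=\cos\theta_{ij}$. With $\delta$ taken between $-180^\circ$ and $180^\circ$, the last range implies $|\delta|>63.5^\circ$.

These data test partial quark-lepton universality (QLU), which Joshipura and Smirnov~\cite{JS} proposed on the basis of grand unified mass relations. It relaxes exact universality, whose symmetric PMNS matrix was studied in Refs.~\cite{JS,HR}. Liao, Marfatia and Whisnant~\cite{LMW} reduced partial QLU to one equation for the product $V_{CKM}^*V_{PMNS}$. Inserting the standard parametrization of each factor, they obtained a sum rule for $\delta$ and the $2\sigma$ interval $[-32.4^\circ,32.0^\circ]$, whose slight asymmetry they traced to the CKM phase. To our knowledge this remains the most complete analysis of the model.

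The two factors, however, cannot in general be put in standard form simultaneously. Two relative phases remain between them. Such phases, and the related dependence on conventions, are familiar from quark-lepton complementarity~\cite{Jarlskog,Picariello}. Analogous phases were noted in Ref.~\cite{JS} and set to zero. A prediction of the model must hold for all their values.

In this Letter we eliminate both phases exactly, for arbitrary mixing matrices. Partial QLU turns out to be equivalent to the nonnegativity of one explicit cubic on the positive axis. This cubic depends on $\delta$ only through $\cos\delta$. The sum rule of Ref.~\cite{LMW} is sufficient but not necessary, and the actual prediction is an inequality. We find this inequality for each of the six ways in which the seesaw mechanism can pair neutrinos with up-type quarks.

Section 2 defines the model and bounds the renormalization group (RG) effects. Section 3 derives the condition and compares it with data, and Section 4 summarizes.

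\section{Partial quark-lepton universality}
The model~\cite{JS,LMW} has $M_l=M_d^T$ with $M_d$ Hermitian. The up-type quark, Dirac neutrino and right-handed neutrino mass matrices are symmetric and share a diagonalizing matrix. Thus
\begin{align}
M_d=VD_dV^\dagger\,,\qquad M_l=V^*D_lV^T\,,\qquad M_f=V'D_fV'^T\quad (f=u,\nu D,R)\,,
\label{eq:model}
\end{align}
with $V$ and $V'$ unitary and the $D$'s diagonal. The seesaw formula gives $M_\nu=-V'D_{\nu D}^2D_R^{-1}V'^T$. As in Ref.~\cite{LMW}, we suppose that the corrections needed to split $D_l$ from $D_d$ leave the mixing unchanged.

Let $K$ and $N$ be the CKM and PMNS matrices in standard form~\cite{PDG}, without Majorana phases. The model reproduces them if and only if
\begin{align}
V'^\dagger V=Q_uKQ_d\,,\qquad V^TV'=Q_l\,N\Pi\, Q_\nu\,,
\label{eq:mix}
\end{align}
for some diagonal phase matrices $Q_{u,d,l,\nu}$. The permutation matrix $\Pi$ is defined by $(N\Pi)_{\alpha i}=N_{\alpha\sigma_i}$. It says that $u,c,t$ share their columns of $V'$ with $\nu_{\sigma_1},\nu_{\sigma_2},\nu_{\sigma_3}$, and we call $(\sigma_1\sigma_2\sigma_3)$ the pairing. References~\cite{JS,LMW} use $(123)$, which follows for the normal hierarchy if $M_R\propto M_{\nu D}\propto M_u$. Equation~(\ref{eq:model}) by itself does not order the entries of $D_{\nu D}^2D_R^{-1}$, a freedom that is well known from sequential dominance~\cite{AK}.

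These relations hold at the unification scale, and the condition we derive is exact there. In the numerical applications we use low-energy inputs, so we need the size of the running. In the Standard Model (SM), $|V_{us}|$ is nearly constant, while $|V_{ub}|$, $|V_{td}|$ and $|V_{ts}|$ grow by roughly $15\%$~\cite{OP}. Below the seesaw scale, the one-loop evolution driven by the tau Yukawa coupling is~\cite{Casas}
\begin{align}
\frac{dN}{d\ell}=NT\,,\qquad T_{ii}=0\,,\qquad |T_{ij}|\le\frac{m_i+m_j}{|m_i-m_j|}\,|N_{\tau i}N_{\tau j}|\,,
\end{align}
where $d\ell=Cy_\tau^2\,d\ln\mu/16\pi^2$, with $C=3/2$ in the SM and $C=1$ in the MSSM. If $\zeta$ bounds the mass ratios along the flow, column $j$ of $N$ moves with speed at most $\zeta|N_{\tau j}|(1-|N_{\tau j}|^2)^{1/2}\le\zeta/2$. Each column is therefore displaced by at most $\zeta\ell/2$. In the SM with $m_1\le0.01$~eV, $\zeta\ell$ is below about $3\times10^{-4}$. In the MSSM it is enhanced by a factor of order $\tan^2\beta$. We do not include threshold corrections.

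\section{Phenomenology}
We first reduce Eq.~(\ref{eq:mix}) to one equation for two phases, then decide when that equation has a solution, and finally insert the data.

\paragraph{Reduction to one equation.}
Define
\begin{align}
U=K^*\,\Phi\, N\Pi\,,\qquad \Phi={\rm diag}(z_1,z_2,z_3)\,,\qquad |z_\alpha|=1\,.
\end{align}
We claim that Eq.~(\ref{eq:mix}) has a solution if and only if
\begin{align}
|U_{13}|=|U_{31}|\quad\text{for some }\Phi\,.
\label{eq:one}
\end{align}
The argument follows Refs.~\cite{LMW,BP}, except that Ref.~\cite{LMW} has $\Phi=\Pi=1$.

Equation~(\ref{eq:mix}) gives $V'^TV'=Q_u^*UQ_\nu$ with $\Phi=Q_d^*Q_l$. The left-hand side is symmetric, so Eq.~(\ref{eq:one}) is necessary.

Conversely, Eq.~(\ref{eq:one}) and the normalization of rows and columns imply $|U_{ij}|=|U_{ji}|$ for all $i,j$. Choose a phase matrix $Q$ such that $S=UQ$ has $S_{12}=S_{21}$ and $S_{13}=S_{31}$. The orthogonality relations of the first row, minus those of the first column, give
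\begin{align}
S_{13}(S_{23}-S_{32})^*=S_{12}(S_{23}-S_{32})^*=0\,.
\end{align}
Hence $S$ is symmetric, unless $S_{12}=S_{13}=0$, in which case $Q$ is still free and can be used to set $S_{23}=S_{32}$. The real and imaginary parts of a symmetric unitary matrix commute, so $S=Oe^{i\Lambda}O^T$ with $O$ real orthogonal and $\Lambda$ real diagonal. Then $V'=e^{i\Lambda/2}O^T$ and $V=V'K$ satisfy $V'^\dagger V=K$ and $V^TV'=K^TS=\Phi N\Pi Q$, as required.

This construction shows that every $\Phi$ obeying Eq.~(\ref{eq:one}) occurs in the model. Also, rephasing the columns of $V'$ at fixed $V$ changes only $Q_u$ and $Q_\nu$, so the Majorana phases are unconstrained.

\paragraph{Elimination of the phases.}
Write $U_{13}=\sum_\alpha a_\alpha z_\alpha$ and $U_{31}=\sum_\alpha b_\alpha z_\alpha$, where
\begin{align}
a_\alpha=K_{1\alpha}^*N_{\alpha\sigma_3}\,,\qquad b_\alpha=K_{3\alpha}^*N_{\alpha\sigma_1}\,.
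\end{align}
Equation~(\ref{eq:one}) asks for a zero of $F=\sum H_{\alpha\beta}z_\alpha z_\beta^*$, with $H_{\alpha\beta}=a_\alpha a_\beta^*-b_\alpha b_\beta^*$. Let $h={\rm Tr}\,H$ and
\begin{align}
p(s)=(s+|H_{12}|^2)(s+|H_{23}|^2)(s+|H_{31}|^2)-\Big[\re(H_{12}H_{23}H_{31})+\frac{hs}{2}\Big]^2 .
\label{eq:p}
\end{align}
We show that $F$ has a zero if and only if $p(s)\ge0$ for all $s>0$.\footnote{The use of a multiplier $s$ is the idea behind the S-lemma of optimization theory~\cite{PT}. The proof here is self-contained.}

Redefine the $z_\alpha$ so that $H_{12}=\rho\ge0$, which does not change $p$. Put $z_1z_2^*=x+iy$ and $H_{23}H_{31}=u+iv$. Since $F=h+2\rho x+2\re[z_3^*(H_{13}z_1+H_{23}z_2)]$, some $z_3$ gives $F=0$ exactly when
\begin{align}
q\equiv(h/2+\rho x)^2-|H_{23}|^2-|H_{31}|^2-2(ux+vy)\le0\,.
\end{align}
For any $s>0$, we add $s(x^2+y^2-1)=0$ and complete the squares:
\begin{align}
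q=(s+\rho^2)(x-x_s)^2+s(y-y_s)^2-\frac{p(s)}{s(s+\rho^2)}\,,\qquad
x_s=\frac{u-h\rho/2}{s+\rho^2}\,,\quad y_s=\frac{v}{s}\,.
\end{align}
If $p(s)<0$ for one $s>0$, then $q>0$ on the whole unit circle and $F$ has no zero.

Now suppose that $p(s)\ge0$ for all $s>0$. If $(x_s,y_s)$ lies on the circle for some $s$, then $q\le0$ at that point. Otherwise $(x_s,y_s)$ stays inside the circle, because it tends to the origin as $s\to\infty$. This forces $v=0$, and then $q\le s$ at the point $(x_s,\sqrt{1-x_s^2})$. Letting $s\to0$ shows that the minimum of $q$ on the circle is not positive. In both cases $F$ has a zero.

\paragraph{The condition in terms of moduli.}
The coefficients of $p$ depend on the relative sign of quark and lepton CP violation. We now prove that the condition itself does not. Let $(\alpha\beta\gamma)$ run over the cyclic permutations of $(123)$, and set $A_\alpha=|a_\alpha|^2$, $B_\alpha=|b_\alpha|^2$ and $w_\alpha=b_\alpha^*a_\alpha$. Multiplying out gives
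\begin{align}
|H_{\alpha\beta}|^2&=A_\alpha A_\beta+B_\alpha B_\beta-2\re(w_\alpha w_\beta^*)\,,\nonumber\\
\re(H_{12}H_{23}H_{31})&=A_1A_2A_3-B_1B_2B_3-\sum_\gamma(A_\gamma-B_\gamma)\re(w_\alpha w_\beta^*)\,.
\label{eq:expand}
\end{align}
Here $w_\alpha=k_\alpha n_\alpha$, where $k_\alpha=K_{1\alpha}^*K_{3\alpha}$ and $n_\alpha=N_{\alpha\sigma_1}^*N_{\alpha\sigma_3}$ are the sides of a quark and a lepton unitarity triangle. Because $\sum k_\alpha=\sum n_\alpha=0$, we have
\begin{align}
\re(w_\alpha w_\beta^*)&=W_\gamma-\eta\,,\qquad \eta=\im(k_\alpha k_\beta^*)\im(n_\alpha n_\beta^*)\,,\nonumber\\
W_\gamma&=\tfrac14\big(|k_\gamma|^2-|k_\alpha|^2-|k_\beta|^2\big)\big(|n_\gamma|^2-|n_\alpha|^2-|n_\beta|^2\big)\,,
\label{eq:W}
\end{align}
and $\eta$ is the same for the three cyclic pairs. Up to a sign, it is the product of the two Jarlskog invariants. Define
\begin{align}
h&=\sum_\gamma(A_\gamma-B_\gamma)\,,\qquad r_\gamma=A_\alpha A_\beta+B_\alpha B_\beta-2W_\gamma\,,\nonumber\\
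R&=A_1A_2A_3-B_1B_2B_3-\sum_\gamma(A_\gamma-B_\gamma)W_\gamma\,,\nonumber\\
P(t)&=(t+r_1)(t+r_2)(t+r_3)-(R+ht/2)^2\,.
\label{eq:P}
\end{align}
All of these depend only on the moduli of the elements of $K$ and $N$. Equations~(\ref{eq:p}), (\ref{eq:expand}) and~(\ref{eq:W}) give $p(s)=P(s+2\eta)$. The CP-odd invariants therefore only translate the cubic, and the condition becomes $P(t)\ge0$ for $t>2\eta$.

To remove $\eta$ from the endpoint, we show that $P\ge0$ always holds on $[-2|\eta|,2|\eta|]$. Equation~(\ref{eq:expand}) remains valid for quaternions $a_\alpha$ and $b_\alpha$, since its derivation needs only the cyclic property of the real part. Regard the $k_\alpha$ as quaternions with imaginary unit $\mathbf i$, and the $n_\alpha$ as quaternions with imaginary unit $\mathbf i\cos\chi+\mathbf j\sin\chi$. The products $w_\alpha=k_\alpha n_\alpha$ still have $|w_\alpha|^2=A_\alpha B_\alpha$, so they can be written as $b_\alpha^*a_\alpha$ with quaternions of the original moduli. Now
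\begin{align}
\re(w_\alpha w_\beta^*)=\re(k_\beta^*k_\alpha\, n_\alpha n_\beta^*)=W_\gamma-\eta\cos\chi\,.
\end{align}
For the corresponding quaternions $H_{\alpha\beta}$, Eq.~(\ref{eq:expand}) and the multiplicativity of the norm give
\begin{align}
P(2\eta\cos\chi)=|H_{12}H_{23}H_{31}|^2-\big[\re(H_{12}H_{23}H_{31})\big]^2\ge0\,.
\end{align}
As $\chi$ varies this covers the interval, so the endpoint can be moved from $2\eta$ to $0$.

This proves our main result. {\it Two unitary matrices $K$ and $N$ arise from partial QLU with a given pairing if and only if}
\begin{align}
P(t)\ge0\quad\text{for all }t>0\,.
\label{eq:main}
\end{align}
The moduli of $N$ depend on $\delta$ only through $\cos\delta$. Hence $\delta$ is allowed exactly when $-\delta$ is, whatever the CKM phase.

Testing Eq.~(\ref{eq:main}) takes a single evaluation. Write $P=t^3-C_2t^2+C_1t+C_0$, with
\begin{align}
C_2=\frac{h^2}{4}-r_1-r_2-r_3\,,\quad C_1=r_1r_2+r_2r_3+r_3r_1-hR\,,\quad C_0=r_1r_2r_3-R^2\,.
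\end{align}
Since $P(0)\ge0$, the model is excluded precisely when $P$ has a negative local minimum at positive $t$, that is, when
\begin{align}
C_2^2>3C_1\,,\qquad t_+\equiv\tfrac13\Big(C_2+\sqrt{C_2^2-3C_1}\Big)>0\,,\qquad P(t_+)<0\,.
\label{eq:test}
\end{align}
As a check, $K=\Pi=1$ gives $P=t^2(t-h^2/4)$. The condition is then $h=0$, or $|N_{e3}|=|N_{\tau1}|$, which is the known condition for a symmetric PMNS matrix~\cite{HR}.

\paragraph{Simple bounds.}
From here on the neutrino mixing angles lie in the ranges of Eq.~(\ref{eq:data}). We take $|V_{us}|=0.22501$, $|V_{ub}|=0.003732$, $|V_{td}|=0.00858$ and $|V_{ts}|=0.04111$~\cite{PDG}, and fix $|V_{ud}|$ and $|V_{tb}|$ by normalization. All numbers below come from substitution in the displayed formulas.

To cover whole regions of parameters, it is useful to bracket Eq.~(\ref{eq:main}) by two simpler conditions. Let $f=|U_{13}|-|U_{31}|$ and
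\begin{align}
g=\big||a_1|-|b_3|\big|-|a_2|-|b_2|\,,\qquad \epsilon=|a_3|+|b_1|\,.
\end{align}
Dropping $a_3$ and $b_1$ changes $f$ by at most $\epsilon$. The two moduli then depend on the independent phases $z_1/z_2$ and $z_3/z_2$, so their difference runs from $||a_1|-|a_2||-|b_2|-|b_3|$ to $|a_1|+|a_2|+|b_2|-|b_3|$. For all pairings, $|a_2|<0.17$, $|b_2|<0.04$, $|b_3|>0.25$ and $\epsilon<0.013$. By the continuity of $f$,
\begin{align}
g>\epsilon\ \Rightarrow\ \text{excluded, with }|f|\ge g-\epsilon\,;\qquad\quad g\le-\epsilon\ \Rightarrow\ \text{allowed}\,.
\label{eq:bracket}
\end{align}

For example, take the pairing $(123)$ and the central angles of Ref.~\cite{LMW}, $\theta_{12}=33.7^\circ$, $\theta_{23}=41.4^\circ$ and $\theta_{13}=8.80^\circ$. At $\delta=\pm40^\circ$ we find $g=-0.016$ and $\epsilon=0.010$. These points are realized by the model, although they lie outside the $2\sigma$ interval of that paper.

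\paragraph{Predictions at the best-fit angles.}
For $(123)$, Eq.~(\ref{eq:bracket}) allows $|\delta|\le27^\circ$ and excludes $|\delta|\ge46^\circ$. For $(132)$ it excludes $|\delta|\le75^\circ$ and allows $|\delta|\ge87^\circ$. Each undecided interval contains just one boundary. To see this, vary $|\delta|$ in that interval while holding the phases of $a_1z_1$, $a_2z_2$ and $b_3z_3$ fixed. Then $|b_3|$ grows by more than $0.04$ per radian, while the other five terms together move by less than $0.02$ per radian. Both extrema of $f$ therefore decrease with $|\delta|$. Table~\ref{tab:exact} locates the boundaries with the exact test, and gives
\begin{align}
(123):&\quad\text{allowed if and only if }\ |\delta|\le\delta_1\,,\qquad 41^\circ<\delta_1<42^\circ\,,\nonumber\\
(132):&\quad\text{allowed if and only if }\ |\delta|\ge\delta_2\,,\qquad 84^\circ<\delta_2<85^\circ\,.
\label{eq:edges}
\end{align}

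\begin{table}[t]
\centering
\begin{tabular}{cc|ccccc|l}
Pairing & $|\delta|$ & $10^4C_2$ & $10^8C_1$ & $10^{12}C_0$ & $10^4t_+$ & $10^{12}P(t_+)$ & Result\\ \hline
(123) & $41^\circ$ & 3.675 & 3.488 & 0.049 & 1.81 & $+0.25$ & allowed\\
(123) & $42^\circ$ & 3.913 & 3.508 & 0.051 & 2.03 & $-0.59$ & excluded\\
(132) & $84^\circ$ & 5.92 & 6.94 & 0.27 & 3.23 & $-5.4$ & excluded\\
(132) & $85^\circ$ & 4.91 & 7.13 & 0.27 & 2.18 & $+2.8$ & allowed
\end{tabular}
\caption{The test of Eq.~(\ref{eq:test}) at the best-fit mixing angles.}
\label{tab:exact}
\end{table}

\paragraph{Predictions over the $2\sigma$ ranges.}
The pairing $(213)$ is excluded for every $\delta$, since $|b_3|>0.49$ and $|a_1|<0.15$ give $g>0.13$. For the other five, $g\pm\epsilon$ is monotonic in $\theta_{12}$, $\theta_{23}$ and $|\delta|$, as we now verify.

Each of $|N_{\mu1}|$, $|N_{\tau1}|$, $|N_{\mu2}|$ and $|N_{\tau2}|$ has the form $|X\pm Ye^{i\delta}|$, where $Y\propto s_{13}$ and $0<Y<0.27X$. Its derivative with respect to $X$ lies between $0.96$ and $1$, and that with respect to $Y$ between $-1$ and $1$. Writing $\partial_{ij}=\partial/\partial\theta_{ij}$, we obtain
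\begin{align}
\partial_{12}|N_{\mu1}|,\ \ \partial_{12}|N_{\tau1}|,\ \ -\partial_{23}|N_{\mu2}|,\ \ \partial_{23}|N_{\tau2}|\ &\in[0.46,\,0.70]\,,\nonumber\\
-\partial_{12}|N_{\mu2}|,\ \ -\partial_{12}|N_{\tau2}|,\ \ -\partial_{23}|N_{\mu1}|,\ \ \partial_{23}|N_{\tau1}|\ &\in[0.24,\,0.52]\,.
\end{align}
As $|\delta|$ increases, $|N_{\tau1}|^2$ and $|N_{\mu2}|^2$ rise and $|N_{\mu1}|^2$ and $|N_{\tau2}|^2$ fall, all at the same rate. The four moduli lie between $0.26$ and $0.70$, so their own rates differ by less than a factor of three. The other five moduli are products of sines and cosines, and the derivatives of $\epsilon$ with respect to the mixing angles are below $0.012$ in size. These estimates fix the signs in Table~\ref{tab:box}. The closest case is $(132)$, where $\partial_{23}g\le0.70|V_{us}|+0.52|V_{ts}|-0.24|V_{tb}|<-0.06$.

For $\theta_{13}$, the derivatives of $|N_{\mu1}|$ and $|N_{\tau1}|$ are at most $0.63$ in size, those of $|N_{\mu2}|$ and $|N_{\tau2}|$ at most $0.43$, and the rest at most $0.13$, except for $\partial_{13}|N_{e3}|=c_{13}$. For $(123)$ the last term dominates, so $g-\epsilon$ is smallest at the upper limit of $\theta_{13}$. For the other four pairings $|\partial_{13}(g\pm\epsilon)|<0.9$, so $g\pm\epsilon$ differs from its value at the best-fit $\theta_{13}$ by less than $0.0035$.

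It is thus enough to apply Eq.~(\ref{eq:bracket}) at one extreme point of each region. Table~\ref{tab:box} lists these points and the conclusions, which hold throughout the $2\sigma$ ranges of the three angles.

\begin{table}[t]
\centering
\small
\begin{tabular}{cc|cccrc|l}
Pairing & Signs & $s_{12}^2$ & $s_{23}^2$ & $|\delta|$ & \multicolumn{1}{c}{$g$} & $\epsilon$ & Conclusion\\ \hline
(123) & ${+}{+}{+}$ & 0.294 & 0.4557 & $60^\circ$ & $0.0115$ & 0.0098 & excluded if $|\delta|\ge60^\circ$\\ \hline
(132) & ${+}{-}{-}$ & 0.294 & 0.5594 & $60^\circ$ & $0.0154$ & 0.0096 & excluded if $|\delta|\le60^\circ$\\
 & & 0.316 & 0.4557 & $100^\circ$ & $-0.0201$ & 0.0091 & allowed if $|\delta|\ge100^\circ$\\ \hline
(231) & ${-}{-}{+}$ & 0.316 & 0.5594 & $40^\circ$ & $0.0139$ & 0.0061 & excluded if $|\delta|\ge40^\circ$\\ \hline
(321) & ${-}{+}{+}$ & 0.294 & 0.47 & $180^\circ$ & $-0.0071$ & 0.0030 & allowed if $s_{23}^2\le0.47$\\
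 & & 0.316 & 0.54 & $90^\circ$ & $0.0087$ & 0.0029 & excluded if $s_{23}^2\ge0.54$, $|\delta|\ge90^\circ$\\ \hline
(312) & ${-}{-}{-}$ & 0.316 & 0.46 & $180^\circ$ & $0.0073$ & 0.0031 & excluded if $s_{23}^2\le0.46$\\
 & & 0.294 & 0.54 & $90^\circ$ & $-0.0111$ & 0.0036 & allowed if $s_{23}^2\ge0.54$, $|\delta|\ge90^\circ$
\end{tabular}
\caption{Results over the $2\sigma$ ranges of the mixing angles. The signs are those of the derivatives of $g\pm\epsilon$ with respect to $\theta_{12}$, $\theta_{23}$ and $|\delta|$. The first row has $s_{13}^2=0.02328$ and the others have $s_{13}^2=0.02218$. The pairing $(213)$ is always excluded.}
\label{tab:box}
\end{table}

Every point with $\Delta\chi^2\le4$ in the fit of Ref.~\cite{Bari} lies within all four ranges of Eq.~(\ref{eq:data}), and so has $|\delta|>63.5^\circ$. The pairings $(123)$, $(213)$ and $(231)$ therefore have $\Delta\chi^2>4$, whatever the correlations in the fit. The usual pairing is not ruled out, since the $3\sigma$ ranges of $\delta$ in Refs.~\cite{Bari,NuFit,Valencia} still overlap its window.

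The best-fit point is realized with $(132)$, by Eq.~(\ref{eq:edges}). At fixed Dirac masses, passing from $(123)$ to $(132)$ only multiplies the ratio $(D_R)_{33}/(D_R)_{22}$ by $m_3^2/m_2^2$, which is at most about $34$. The pairings $(321)$ and $(312)$ mainly constrain $\theta_{23}$, so a prediction for $\delta$ requires a choice of pairing.

The margin in Eq.~(\ref{eq:bracket}) shows how stable the result for $(123)$ is. At $|\delta|=63.5^\circ$ and the angles in the first row of Table~\ref{tab:box}, $g-\epsilon=0.0075$. A $15\%$ increase of the small CKM elements lowers this by $0.0043$, and a $2\sigma$ increase of $|V_{us}|$ by $0.0009$. The running of $N$ shifts $f$ by at most $\zeta\ell$. The conclusion thus survives SM running with hierarchical neutrinos. In the MSSM at large $\tan\beta$, Eq.~(\ref{eq:main}) should instead be applied to the evolved matrices. Finally, a misalignment $V\to VE$ in $M_l$ alone, with $E$ unitary, shifts $f$ by at most $2\|E-1\|$ in operator norm. At the best-fit point $g-\epsilon=0.139$, so reaching it in this way requires $\|E-1\|>0.069$.

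\section{Conclusion}
We have determined exactly which mixing matrices are compatible with partial quark-lepton universality. The answer is Eq.~(\ref{eq:main}), which contains no free phase, involves no expansion in the Cabibbo angle, and does not depend on the sign of $\delta$. For the usual pairing, the upper limit on $|\delta|$ lies between $41^\circ$ and $42^\circ$ at the best-fit angles, and below $60^\circ$ over their $2\sigma$ ranges. Agreement with present data at $2\sigma$ requires that the top quark not be paired with $\nu_3$. Pairing it with $\nu_2$, and the charm quark with $\nu_3$, gives $|\delta|>60^\circ$ and accommodates the best fit. Long-baseline measurements of $\cos\delta$ can distinguish the two cases.

\end{document}
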